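\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\title{Multiway Matching without General Position:\\ A Trichotomy for Anytime Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the optimal anytime regret for every instance of online multiway
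matching with i.i.d.\ queueable and nonqueueable resources, without the general position gap
(GPG) assumption. The regret is $O(1)$, $\Theta(\log T)$ or $\Theta(\sqrt T)$, and the optimal
dual face of the static planning program decides which. One algorithm, given neither the arrival
rates nor an optimal basis, attains all three rates. When every resource is queueable, the optimal
regret is $\Theta(\min\{\sqrt T,1/\rho\})$ up to an additive constant, where $\rho$ is a
generalized gap that can be positive on degenerate instances.

The upper bounds also allow offline resources. Under the non-stationary smoothed GPG condition of
Gupta, with gap $\delta$ and window $\tau$, we improve his bounds $O(\tau^4/\delta)$ and
$O(\tau^4\log t/\delta)$ to $O((1+\tau)/\delta)$ and $O((\tau+\log(2+\delta^2t))/\delta)$.
The logarithmic term is tight.

\medskip\noindent\textit{Key words:} dynamic matching, anytime regret, degeneracy, general
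position gap, unknown arrival rates.
\end{abstract}

\section{Introduction}

\paragraph{Problem setup (informal):}
We work in the multiway matching model of Gupta \cite{Gupta}. There are $n$ resource types and
$d$ configurations. One match of configuration $m$ uses up a nonzero vector
$M_m\in\mathbb N^n$ and earns $r_m\in[0,1]$. A type is \emph{offline} (stocked at time $0$),
\emph{queueable} (arrives online and may wait), or \emph{nonqueueable} (arrives online and must
be used at once). We call offline and queueable types \emph{storable}. A configuration contains
at most one nonqueueable unit. Losing a nonqueueable unit is itself a configuration, with reward
$0$. Matches are irrevocable, and the aim is to stay close to the hindsight optimum at all times.

The main theorem of \cite{Gupta} assumes GPG and a known optimal basis. It gives bounded regret
if no basic configuration mixes queueable and nonqueueable resources, and logarithmic regret
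otherwise. We remove both assumptions and find the exact condition for each rate.

\paragraph{Static planning problem and regular faces:}
For a resource vector $b\ge0$, the static planning problem $\SPP(b)$ and its dual are
\begin{align*}
\OPT(b)&=\max\{r^\top x:\ Mx+w=b,\ x\ge0,\ w\ge0,\ w_j=0\text{ for nonqueueable }j\}\\
&=\min_{\alpha\in\D}\alpha^\top b,\qquad
\D:=\{\alpha\ge0:\ \alpha^\top M_m\ge r_m\text{ for all }m\}.
\end{align*}
The vertices of $\D$ lie in $[0,1]^n$, because a coordinate above $1$ appears in no tight
constraint. Hence $\OPT$ is $1$-Lipschitz in the $\ell_1$ norm. Let $\D(b)$ be the face of dual
optimal solutions. GPG at the arrival rate vector $\lambda$ implies that $\D(\lambda)$ is a
single point. For a nonempty face $F$ of $\D$, put
\[
S_F=\{m:\alpha^\top M_m=r_m\text{ on }F\},\qquad
Z_F=\{\text{storable }i:\alpha_i=0\text{ on }F\}.
\]
For $F=\D(\lambda)$, these are the configurations used, and the types left over, by some optimal
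plan.

\begin{definition}[Regular and safe faces]\label{def:reg}
A face $F$ is \emph{regular} if it is bounded and
\[
F=\{\alpha\in\aff F:\ \alpha_i\ge0\text{ for all storable }i\}.
\]
A \emph{fallback} on $F$ for a nonqueueable type $j$ is a configuration in $S_F$ that contains
$j$ and whose queueable resources, if any, all lie in $Z_F$. The face is \emph{safe} if it is
regular and every nonqueueable type has a fallback on it.
\end{definition}

Every vertex is regular. Both properties pass to nonempty subfaces: if $F'$ is a face of $F$,
then $F'=F\cap\aff F'$, $S_{F'}\supseteq S_F$ and $Z_{F'}\supseteq Z_F$. Informally, regularity
says that fluctuations of the arrivals can be absorbed by letting items wait, which is
reversible, and never call for a new kind of match, which is not.

For example, take the path $1$--$2$--$3$--$4$ with queueable types and unit rewards. For
$\lambda=(1,2,2,1)/6$, the face is $\{(s,1-s,s,1-s):0\le s\le1\}$, which is regular. For uniform
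$\lambda$, it is $\{(s,1-s,u,1-u):0\le s\le u\le1\}$, which is not. GPG fails in both cases. The
optimal regret will turn out to be $O(1)$ in the first and $\Theta(\sqrt T)$ in the second.

\paragraph{Smooth-and-track algorithm:}
Near a rate vector with a regular face, an optimal plan can be maintained without ever undoing
a match. The algorithm replaces the true arrivals by a fluid stream that stays in such a
neighborhood, chosen greedily to minimize the sum of squared discrepancies. It maintains an
optimal plan for this stream and performs the planned matches when their resources are present.
The neighborhood is learned from the data.

\paragraph{Prior work:}
For queueable resources under GPG, Kerimov, Ashlagi and Gurvich \cite{KAG} establish the
$1/\epsilon$ scaling in the gap $\epsilon$. They also give a degenerate example with regret
$\Omega(\sqrt T)$. On two-way networks, the same scaling is attained by longest-queue
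\cite{KAG2} and static priority \cite{KQYY} policies. Gupta \cite{Gupta} introduces the model
with three resource types, adapts the sum-of-squares rule of \cite{Csirik} to it, and exhibits
one instance with regret $\Omega(\log T)$. For queueable resources, Wei, Xu and Yu \cite{WXY}
obtain constant regret with unknown rates and the optimal scaling with known rates. He et al.\
\cite{HWXY} give a primal-dual allocation policy that solves the planning problem only once.
All these upper bounds assume a form of GPG.

Without GPG, bounded \emph{terminal} regret is known for network revenue management
\cite{BW,VB,LZ}. For terminal regret with replenished inventories, Chen et al.\ \cite{Chen} prove
a logarithmic bound in the nondegenerate case and an $\Omega(\sqrt T)$ bound on a degenerate
instance. Mathieu \cite{Mathieu} characterizes the stabilizability of hypergraph matching without
general position, which is a question about queue lengths. The closest precedent for a
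classification by cone geometry is the theorem of Courcoubetis and Weber \cite{CW} on waste in
bin packing. We know of no earlier classification of anytime regret.

We borrow three ideas. Planning matches virtually and completing them later comes from Nazari
and Stolyar \cite{NS}; see also \cite{Gupta,WXY}. Our square-root lower bound generalizes the
conflict between two time points in \cite{KAG}. Our logarithmic lower bounds use the burst and
second moment argument of \cite{Gupta}.

\paragraph{Summary of contributions:}
\begin{itemize}
\item With i.i.d.\ online resources, the optimal anytime regret is $O(1)$ if $\D(\lambda)$ is
safe, $\Theta(\log T)$ if it is regular but not safe, and $\Theta(\sqrt T)$ otherwise
(Corollary~\ref{cor:tri}).
\item One algorithm attains these rates without knowing $\lambda$, and it also handles offline
resources (Theorem~\ref{thm:UB}). In particular, the optimal $1/\epsilon$ scaling does not
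require known rates.
\item For non-stationary arrivals, we reduce the dependence on the window from quartic to linear
and obtain the optimal logarithmic term (Theorem~\ref{thm:NS}).
\end{itemize}

\paragraph{Notation:}
We write $|\cdot|$, $|\cdot|_1$ and $\|\cdot\|$ for the sup, $\ell_1$ and Euclidean norms, and
$\B(b,s)=\{b':|b'-b|\le s\}$. The Euclidean projection onto $U$ is $\Pi_U$, and $e_i$ is a unit
vector. The vector $M_m^{\rm q}$ is $M_m$ with all but its queueable coordinates set to zero. The
number $\ell\ge1$ bounds every $|M_m|_1$ and every offline rate. In upper bounds,
$f\lesssim g$ and $f=O(g)$ hide factors polynomial in $n,d,\ell$.

\paragraph{Outline:}
Section~\ref{sec:prelude} treats queueable resources with known rates.
Section~\ref{sec:geometry} contains the polyhedral geometry. Section~\ref{sec:model} states the
results, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:analysis} analyzes it.
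Supporting lemmas are proved in the appendix.

\section{Prelude -- Queueable Resources with Known Rates}\label{sec:prelude}

Suppose in this section that every type is queueable. In period $t$, a unit vector $a^t$ arrives,
i.i.d.\ with known mean $\lambda$. Let $A^t=a^1+\dots+a^t$, let $X^t$ count the matches made by
time $t$, and put
\begin{equation}\label{eq:regret}
\Reg(t)=\E[\OPT(A^t)-r^\top X^t].
\end{equation}

\begin{definition}[Trackable set]
A set $U\subseteq\RR^n_+$ is \emph{trackable} if some online rule turns every sequence
$\mu^1,\mu^2,\ldots\in U$ into plans $0=x^0\le x^1\le x^2\le\cdots$ such that $x^t$ is optimal for
$\SPP(\tilde A^t)$, where $\tilde A^t=\mu^1+\dots+\mu^t$.
\end{definition}

Single points of $\RR^n_+$ are trackable, and so are subsets of trackable sets. The cone
generated by the columns of an optimal basis is trackable by the basic solution.

\paragraph{Algorithm:}
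Given a closed convex trackable set $U$ and inputs $v^t$, define the smoothed arrivals $\mu^t$
and the signed \emph{virtual queue} $q^t$ by $q^0=0$ and
\begin{equation}\label{eq:smooth}
\mu^t=\Pi_U(q^{t-1}+v^t),\qquad q^t=q^{t-1}+v^t-\mu^t .
\end{equation}
For now, $v^t=a^t$. Feed $\mu^t$ to the tracking rule, and issue \emph{tickets} so that
configuration $m$ has $\lfloor x^t_m\rfloor$ tickets in total. Allot each available item to the
oldest ticket that still needs it. A ticket is \emph{ready} when it holds all its queueable
items. Execute ready tickets at once.

\paragraph{Analysis:}
Suppose that $U$ is a box containing $\B(\nu^t,\sigma)$ for every $t$, where $\sigma\ge0$.
The projection then acts coordinatewise, so
$(\pm q_i^t)^+\le\big((\pm q_i^{t-1})^+\pm(v_i^t-\nu_i^t)-\sigma\big)^+$. Iterating gives
\begin{equation}\label{eq:box}
(\pm q_i^t)^+\le\max_{0\le s\le t}\sum_{u=s+1}^t\big(\pm(v^u_i-\nu^u_i)-\sigma\big).
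\end{equation}

\begin{theorem}\label{thm:prelude}
If $U=\B(\lambda,\sigma)$ is trackable and $\sigma>0$, then $\Reg(t)\le d+1/\sigma$ for all $t$.
\end{theorem}

\begin{proof}
Since $A^t=\tilde A^t+q^t$, we have $\OPT(A^t)\le r^\top x^t+\sum_i(q_i^t)^+$. Rounding loses at
most $d$. The tickets need at most $\tilde A_i^t$ items of type $i$, so at most
$\sum_i(q_i^t)^-$ tickets are not ready. Hence $\Reg(t)\le d+\E|q^t|_1$. Kingman's inequality
\cite{Kingman} states that a reflected random walk started at $0$, with i.i.d.\ steps of mean
$-\sigma$ and variance $v$, has mean at most $v/(2\sigma)$. By \eqref{eq:box},
$\E|q_i^t|\le\lambda_i/\sigma$.
\end{proof}

The GPG condition of \cite{Gupta} with gap $\epsilon_0\le1$ provides an optimal basis whose cone
$K$ contains $\lambda+z$ whenever $\mathbf 1^\top z=0$ and $|z|_1\le2\epsilon_0$. For an arbitrary
$z$ with $|z|_1\le1/2$, rescaling $\lambda+z$ to total mass $1$ gives a vector within $\ell_1$
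distance $4|z|_1$ of $\lambda$. Therefore
\begin{equation}\label{eq:gpg}
\lambda+z\in K\quad\text{for all $z$ with }|z|_1\le\epsilon_0/2 .
\end{equation}
The basis has at most $n$ configurations, so Theorem~\ref{thm:prelude} gives regret at most
$n+2n/\epsilon_0$. The corresponding bound in \cite[Theorem 1]{Gupta} has order $n^3/\epsilon_0$.

\section{Intermezzo -- Tracking a Degenerate Program}\label{sec:geometry}

We return to all three kinds of resources. For a face $F$, let $K_F$ be the cone generated by
the vectors $M_m$ for $m\in S_F$ and $e_i$ for $i\in Z_F$. Let $b_F$ be the sum of these
generators. We use the following standard facts about $b\ge0$. We have $F\subseteq\D(b)$ if and
only if $b\in K_F$, and $F=\D(b)$ if and only if $b$ is in the relative interior of $K_F$. The
face $\D(b)$ is bounded if and only if $b>0$.

Let $P_F(b)$ be the program obtained from $\SPP(b)$ by keeping only the configurations in $S_F$
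and dropping the sign constraints on $x$ and on $w_i$ for $i\in Z_F$. Its dual feasible set is
$\{\alpha\in\aff F:\alpha_i\ge0\text{ for storable }i\}$. If $F$ is regular, this set is the
polytope $F$. Then $P_F(b)$ is solvable for every $b\in\RR^n$, with value
$\min_{\alpha\in F}\alpha^\top b$.

Mangasarian and Shiau \cite{MS} prove that a linear program with fixed matrix and objective has
a constant $L$ with the following property. If it is solvable for right-hand sides $b$ and $b'$,
then each optimal solution for $b$ is within distance $L|b-b'|$ of an optimal solution for $b'$.
Fix one $L\ge1$ that works for all the programs $P_F$, and define the polyhedral cone
\[
U_F=K_F+\{\theta b_F+z:\ \theta\ge0,\ |z|\le\theta/L\}.
\]

\begin{lemma}[Tracking]\label{lem:track}
If $F$ is regular, then $U_F$ is trackable, and $\OPT(b)=\min_{\alpha\in F}\alpha^\top b$ for
$b\in U_F$.
\end{lemma}

\begin{proof}
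We maintain an optimal solution of $P_F(\tilde A^t)$, starting from zero. Write
$\mu^t=k+\theta b_F+z$ with $k\in K_F$ and $|z|\le\theta/L$. First move to an optimal solution
for $\tilde A^{t-1}+z$, changing each variable by at most $\theta$. Then add the coefficients of
$k+\theta b_F$ with respect to the generators of $K_F$. This adds at least $\theta$ to each
sign-free variable and leaves the others unchanged. It raises the objective by
$\alpha^\top(k+\theta b_F)$, which is the same for all $\alpha\in F$, so it preserves optimality.

Thus no sign-free variable decreases from one period to the next. All variables are therefore
nonnegative, and the solution is feasible for $\SPP(\tilde A^t)$. Its value
$\min_{\alpha\in F}\alpha^\top\tilde A^t$ is at least $\OPT(\tilde A^t)$, so it is optimal.
\end{proof}

\begin{definition}[Generalized gaps]
For $b\ge0$, let $\rho(b)$ be the largest $s$ such that $\B(b,s)\subseteq U_F$ for some regular
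$F$, or $0$ if there is none. Define $\gamma(b)$ in the same way with safe faces.
\end{definition}

Both functions are $1$-Lipschitz in the sup norm, and $\gamma(b)\le\rho(b)\le\min_ib_i$. Under
GPG, \eqref{eq:gpg} gives $\rho(\lambda)\ge\epsilon_0/(2n)$. If moreover no basic configuration
mixes queueable and nonqueueable resources, then the optimal vertex is safe and
$\gamma(\lambda)\ge\epsilon_0/(2n)$. The next lemma identifies the gaps in general.

\begin{lemma}\label{lem:radius}
Let $\mathcal C=\{b\ge0:\D(b)\text{ is not regular}\}$. There is $c=c(M,r)>0$ such that
\[
c\,\dist(b,\mathcal C)\le\rho(b)\le\dist(b,\mathcal C)\qquad\text{for all }b\ge0,
\]
with distances in the sup norm. Moreover, $\rho(b)>0$ if and only if $b\notin\mathcal C$. The
same statements hold for $\gamma$, with ``safe'' in place of ``regular''.
\end{lemma}

\section{Main Act -- Model and Results}\label{sec:model}

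\paragraph{Arrival process:}
In each period $t\le T$, one online item arrives. Its type is $i$ with probability $\lambda_i$,
independently of the past. An offline type $i$ has inventory $\lambda_iT$, all of it usable from
the start. As in \cite{Gupta}, the benchmark is credited with this inventory gradually: we set
$a_i^t=\lambda_i$ for offline $i$. The online coordinates of $a^t$ indicate the arriving type.

\paragraph{Regret:}
The regret is defined by \eqref{eq:regret}. This is the benchmark of \cite{Gupta}, which ignores
both integrality and the order of arrivals. Let $\Reg^*(T)$ be the infimum of
$\max_{t\le T}\Reg(t)$ over all online policies. These may be randomized and may know $\lambda$
and $T$.

\paragraph{Main results:}
Write $\rho=\rho(\lambda)$ and $\gamma=\gamma(\lambda)$, with $1/0=\infty$.

\begin{theorem}\label{thm:UB}
Algorithm~\ref{alg:main} is given only $M$, $r$, the kind of each resource, and the offline
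inventories and rates. For every instance and every $1\le t\le T$, it satisfies
\[
\Reg(t)\lesssim\min\Big\{\sqrt t,\ \ \frac1\rho\log\big(2+\rho^2\min\{t,\gamma^{-2}\}\big)\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:LB}
(a) Suppose that there are no offline resources, and fix $\lambda_0>0$. There are $c,C>0$,
depending only on $M,r,\lambda_0$, such that for all $T$ and all $\lambda$ with
$\min_i\lambda_i\ge\lambda_0$,
\[
\Reg^*(T)\ge c\min\{\sqrt T,1/\rho\}+c\log\min\{T,1/\gamma\}-C .
\]
(b) There are a fixed network with three online types and absolute constants $c,C>0$ with the
following property. For each $\epsilon\in(0,1/12]$, some $\lambda$ satisfies GPG with a gap of
order $\epsilon$, has $2\epsilon/3\le\rho\le\epsilon$, and has
$\Reg^*(T)\ge c\,\epsilon^{-1}\log(\epsilon^2T)$ whenever $\epsilon^2T\ge C$.
\end{theorem}

These theorems and Lemma~\ref{lem:radius} give the classification.

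\begin{corollary}[Trichotomy]\label{cor:tri}
Suppose that there are no offline resources and that $\lambda>0$. As $T\to\infty$, with constants
depending on the instance,
\[
\Reg^*(T)=\begin{cases}
O(1)&\text{if $\D(\lambda)$ is safe},\\
\Theta(\log T)&\text{if $\D(\lambda)$ is regular but not safe},\\
\Theta(\sqrt T)&\text{if $\D(\lambda)$ is not regular}.
\end{cases}
\]
If all resources are queueable, then $\gamma=\rho$, and
$1+\Reg^*(T)=\Theta(\min\{\sqrt T,1/\rho\})$ uniformly over $T$ and over $\lambda$ with
$\min_i\lambda_i\ge\lambda_0$. Algorithm~\ref{alg:main} attains all these orders without knowing
$\lambda$ or $T$.
\end{corollary}

\begin{remark}\label{rem:offline}
The lower bounds are false with offline resources, because inventory can be spent ahead of the
benchmark. Add to the uniform path of the introduction an offline type of rate $1$ that earns
reward $1$ on its own. Selling all of it in period $1$ gives a lead of $T-t$ at time $t$. On the
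path, match the outer edges greedily, and match the middle edge whenever both of its queues
exceed $T-t$. No outer match is ever blocked, and the shortfall on the path is at most $T-t$. The
regret is never positive, although $\D(\lambda)$ is not regular.
\end{remark}

Our last result concerns the non-stationary model of \cite{Gupta}. There, exactly one unit
arrives per period, with conditional law $\lambda^t$ given the past. Offline units are part of
this stream, and $A_i^T$ equals the inventory of the offline type $i$.

\begin{assumption}[Smoothed GPG]\label{ass:smooth}
A distribution $\bar\lambda$ satisfies GPG with gap $\epsilon_0$ and basis cone $K$. For some
$0<\delta\le\epsilon_0$ and $\tau\ge0$, there are predictable distributions $\check\lambda^t$
within total variation distance $\epsilon_0-\delta$ of $\bar\lambda$ such that
$\zeta^t:=\sum_{s\le t}(\lambda^s-\check\lambda^s)$ satisfies $|\zeta^t|_1\le2\tau$ for all $t$.
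\end{assumption}

The assumptions of \cite{Gupta} imply this one. They include
$\sum_{s=\tau+1}^t\lambda^s\le\sum_{s\le t}\check\lambda^s$, which makes $\zeta^t$ a difference of
two nonnegative vectors of mass at most $\tau$.

\begin{theorem}\label{thm:NS}
Under Assumption~\ref{ass:smooth}, an algorithm that knows the optimal basis achieves
\[
\Reg(t)\lesssim\frac{\tau+\log(2+\delta^2t)}{\delta}.
\]
If the optimal dual vertex is safe, then an algorithm that also knows $\delta$ achieves
$\Reg(t)\lesssim(1+\tau)/\delta$. This covers every basis with no configuration that mixes
queueable and nonqueueable resources. The hidden factors are polynomial in $n$ and $\ell$ alone.
\end{theorem}

\section{Smooth-and-Track Algorithm}\label{sec:alg}

A nonqueueable item may arrive when no ticket is ready for it. If fallbacks exist, we divert a
small share of the arrivals to \emph{spare} tickets, which serve such items. Spare tickets are
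issued twice as fast as they are needed. Their queueable resources have price zero, so the
unused ones cost nothing.

\begin{algorithm}[One run]\label{alg:run}
A run is given a closed convex trackable set $U$, and ignores all arrivals before its start. It
may be \emph{armed} once, at a time $s_1$, with a safe face $G$ and a rate $\eta>0$. It then fixes
a fallback $m_j$ on $G$ for each nonqueueable $j$, and sets
\[
g=\sum_j\big(M_{m_j}+M^{\rm q}_{m_j}\big),\qquad h^t=\eta(t-s_1)^+ .
\]
Note that $|g|_1\le2n\ell$. An unarmed run has $h^t=0$. In period $t$, after observing $a^t$:
\begin{enumerate}
\item Apply \eqref{eq:smooth} with $v^t=a^t-(h^t-h^{t-1})g$, and update the plan $x^t$.
\item Bring the total number of ordinary tickets for each $m$ to $\lfloor x_m^t\rfloor$, and the
total number of spare tickets for each $m_j$ to $\lfloor2h^t\rfloor$.
\item Allot each available queueable item to the oldest ticket that needs it.
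\item Execute every ready ticket that involves no nonqueueable resource.
\item If a nonqueueable item has arrived, execute a ready ordinary ticket containing its type.
Failing that, execute a ready spare ticket containing its type. Failing that, lose the item.
\end{enumerate}
If the offline inventory does not suffice for an execution, the execution is \emph{void}. The
ticket and its online items are then removed, no inventory is used, and no reward is earned.
\end{algorithm}

\begin{algorithm}[Unknown rates]\label{alg:main}
At the end of each period $t_k=2^k$, $k\ge0$, compute
\[
\hat\lambda_k=A^{t_k}/t_k,\qquad\hat\rho_k=\rho(\hat\lambda_k),\qquad
\hat\gamma_k=\gamma(\hat\lambda_k),\qquad\phi_k=\hat\rho_k^{1/2}t_k^{-1/4}.
\]
Call checkpoint $k$ \emph{calm} if $k\ge1$, $\hat\rho_k^2t_k\ge10^8$ and
$|\hat\lambda_k-\hat\lambda_{k-1}|\le\phi_k$.
\begin{enumerate}
\item If $k$ is not calm, abandon the current run with its tickets and queued items. Start a new
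run with $U=\B(\hat\lambda_k,\hat\rho_k)$.
\item If $k$ is calm, the current run is unarmed, and $\hat\gamma_k\ge24\phi_k$, then arm the run.
Use $\eta=\hat\gamma_k/(8n\ell)$ and a safe face $G$ with
$\B(\hat\lambda_k,\hat\gamma_k)\subseteq U_G$.
\end{enumerate}
\end{algorithm}

\section{Regret Analysis}\label{sec:analysis}

\subsection{Regret upper bounds}

The proofs rest on three lemmas.

\paragraph{Step 1 (From regret to the virtual queue):}
Voiding an execution does not affect the tickets or the virtual queue. We may therefore study
the ideal system in which offline resources can be borrowed without limit. The \emph{overdraft}
of a run is its use of offline resources in excess of the amounts credited during the run, summed
over types. Its \emph{net reward} is its ideal reward minus its overdraft.

Suppose that $k\ge1$ executions have been voided for lack of type $i$. At the last of these, the
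ideal use of $i$ exceeds the whole inventory by more than $k-1$. Hence the true reward is at
least the total net reward of all runs, minus $n$.

\begin{lemma}\label{lem:path}
For a run started at time $0$, put
\[
W^t=d+\max_{0\le s\le t}\{|q^s|_1-(h^t-h^s)\},\qquad
V^t=d+\max_{0\le s\le t}\{|q^s|_1-h^s/4\}.
\]
On every sample path,
\[
\OPT(A^t)-(\text{net reward at time }t)\lesssim W^t+V^t+h^t\,\mathbf 1\{\tilde A^t\notin U_G\}.
\]
The last term is zero for an unarmed run. Throughout, $d$ may be replaced by any positive integer
that bounds the number of configurations used by the tracking rule.
\end{lemma}

\paragraph{Step 2 (Maxima of reflected walks):}
A reflected walk with drift $-\sigma$ decorrelates over about $\sigma^{-2}$ steps. This is why
the logarithm contains $\sigma^2t$.

\begin{lemma}\label{lem:walk}
Let $\chi^t$ be martingale differences with $|\chi^t|\le2$, let $0<\sigma\le1$, and put
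$z^t=\max_{0\le s\le t}\sum_{u=s+1}^t(\chi^u-\sigma)$. There is an absolute constant $C$ such that,
for all $t\ge0$ and $\eta>0$,
\[
\E\max_{s\le t}z^s\le\frac C\sigma\log(2+\sigma^2t),\qquad
\E\sup_{s\ge0}\{z^s-\eta|t-s|\}\le\frac C\sigma\log\Big(2+\frac\sigma\eta\Big).
\]
\end{lemma}

\paragraph{Step 3 (Stability of the estimates):}
The tolerances $\phi_k$ are summable, so the estimates barely move within a run.

\begin{lemma}\label{lem:calm}
If $l>k$ and checkpoints $k+1,\dots,l$ are calm, then
$|\hat\lambda_l-\hat\lambda_k|\le6\phi_k\le\hat\rho_k/12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Extend the arrivals and the ideal system to infinite time. Put
\[
\Delta(t)=1+\max_{s\le t}|A^s-s\lambda|,\qquad\Sigma(t)=\sum_{l:\,t_l<2t}\Delta(t_l)\ge\Delta(t).
\]
Doob's inequality gives $\E\Delta(t)^2\lesssim t$, and so $\E\Sigma(t)\lesssim\sqrt t$.

Consider a run started at checkpoint $k$. Let $\nu=\hat\lambda_l$, where $l\ge k$ and checkpoints
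$k+1,\dots,l$ are calm. If the run never ends, we may also take the limit $\nu=\lambda$.
Lemma~\ref{lem:calm} gives $|\nu-\hat\lambda_k|\le\hat\rho_k/12$. If the run is armed at
checkpoint $k_1$, then $\eta|g|\le\hat\gamma_{k_1}/4\le\hat\rho_{k_1}/4\le\hat\rho_k/3$.
Thus, throughout the run,
\begin{equation}\label{eq:contain}
U\supseteq\B\big(\nu-(h^s-h^{s-1})g,\ \hat\rho_k/2\big).
\end{equation}

\emph{The square-root bound.}
Suppose that the run is in progress in a period $t\in(t_l,t_{l+1}]$. For $u\le s\le t$,
\[
|A^s-A^u-(s-u)\hat\lambda_l|\le2\Delta(t)+t\,\Delta(t)/t_l\le4\Delta(t).
\]
By \eqref{eq:box} and \eqref{eq:contain}, $|q^s|\le4\Delta(t)$ for all times $s\le t$ in the run.
Suppose also that the run was armed at $k_1\le l$. Then $t\ge2t_k$, and Lemma~\ref{lem:calm} gives
$|\hat\lambda_l-\hat\lambda_{k_1}|\le\hat\gamma_{k_1}/4$. The smoothed input
$\tilde A^t=A^t-A^{t_k}-h^tg-q^t$ of the run therefore satisfies
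\[
|\tilde A^t-(t-t_k)\hat\lambda_{k_1}|\le8\Delta(t)+(t-t_k)\hat\gamma_{k_1}/2 .
\]
Since $U_G$ is a cone containing $\B(\hat\lambda_{k_1},\hat\gamma_{k_1})$,
\begin{equation}\label{eq:indicator}
\tilde A^t\notin U_G\quad\Longrightarrow\quad\Delta(t)>t\hat\gamma_{k_1}/32\ge h^t/4 .
\end{equation}
By Lemma~\ref{lem:path} and the Lipschitz property of $\OPT$, the net reward of the run is at
least $(t-t_k)\OPT(\lambda)-O(\Delta(t))$. Different runs end at different checkpoints, and
ignoring period $1$ costs $O(1)$. Summing over runs,
\begin{equation}\label{eq:crude}
\text{total net reward at time }t\ \ge\ t\,\OPT(\lambda)-O(\Sigma(t)).
\end{equation}
The pathwise regret is thus $O(\Sigma(t))$, and $\Reg(t)\lesssim\sqrt t$.

\emph{The last restart.}
Now let $\rho>0$. Let $T_0$ be the least integer with $T_0\ge4\cdot10^8/\rho^2$ such that
\[
\Delta(s)\le\tfrac15\rho^{1/2}s^{3/4}\qquad\text{for all }s\ge T_0 .
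\]
The maximal Hoeffding inequality on the intervals $[2^it,2^{i+1}t]$ gives
$\PP(T_0>t)\lesssim\exp(-c\rho\sqrt t)$ for an absolute $c>0$. Hence, using Cauchy--Schwarz,
\begin{equation}\label{eq:T0}
\E T_0\lesssim\rho^{-2},\qquad
\E\Sigma(4T_0)\lesssim\sum_l\sqrt{t_l}\;\PP(8T_0>t_l)^{1/2}\lesssim1/\rho .
\end{equation}
Put $\bar\phi_l=\rho^{1/2}t_l^{-1/4}$. If $t_l\ge T_0$, then $\bar\phi_l\le\rho/100$ and
\begin{equation}\label{eq:late}
|\hat\lambda_l-\lambda|\le\bar\phi_l/5,\qquad|\hat\lambda_{l-1}-\lambda|\le2\bar\phi_l/5 .
\end{equation}
Both $\hat\rho_l/\rho$ and $\phi_l/\bar\phi_l$ then lie in $[0.99,1.01]$, so $l$ is calm. There is
therefore a final run, and it starts at a time $s_0=t_k<T_0$.

On the event $t\le4T_0$, the regret is $O(\Sigma(4T_0))$, which \eqref{eq:T0} controls. From now
on assume $t>4T_0$. All the bounds below hold pathwise and are nonnegative, so we never condition
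on this event or on $s_0$.

\emph{The cost of restarting.}
By \eqref{eq:crude} at time $s_0$, the regret at time $t$ is at most the bound of
Lemma~\ref{lem:path} for the final run, plus $O(\Sigma(T_0))$, plus
\[
\Gamma:=\OPT(A^t)-\OPT(b)-s_0\OPT(\lambda),\qquad b:=A^t-A^{s_0}.
\]
Let $\alpha$ and $\alpha^*$ be optimal dual vertices for $b$ and $\lambda$. Then
$\Gamma\le n\Delta(s_0)+s_0(\alpha-\alpha^*)^\top\lambda$. Since $(\alpha-\alpha^*)^\top b\le0$,
\[
(\alpha-\alpha^*)^\top\lambda\le(\alpha-\alpha^*)^\top\Big(\lambda-\frac b{t-s_0}\Big)
\le\frac{4n\Delta(t)}t .
\]
Thus $\Gamma\lesssim\Delta(T_0)+\sqrt{T_0}\,\Delta(t)/\sqrt t$. By \eqref{eq:T0} and
Cauchy--Schwarz, the right side has mean $O(1/\rho)$.

\emph{The final run.}
Lemma~\ref{lem:calm} gives $\hat\rho_l\ge12\rho/13$ for all $l\ge k$. If the run is armed at a
time $t_{k_1}<t$, then
\[
t\hat\gamma_{k_1}/32\ge\tfrac34t\phi_{k_1}\ge\tfrac15\rho^{1/2}t^{3/4}\ge\Delta(t).
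\]
By \eqref{eq:indicator}, the last term in Lemma~\ref{lem:path} vanishes. Next, \eqref{eq:box} and
\eqref{eq:contain} with $\nu=\lambda$ give
\[
|q^s|\le Y^s:=\max_{0\le u\le s}\{|A^s-A^u-(s-u)\lambda|-\rho(s-u)/4\}.
\]
The process $Y^s$ is the maximum of $2n$ walks of the kind in Lemma~\ref{lem:walk}, with
$\sigma=\rho/4$. Since $W^t+V^t\lesssim1+\max_{s\le t}Y^s$, we obtain
$\Reg(t)\lesssim\rho^{-1}\log(2+\rho^2t)$.

Finally, let $\gamma>0$ and $t_*=30^4\rho^2/\gamma^4$. If $t_l\ge\max\{T_0,t_*\}$, then
$\gamma\ge30\bar\phi_l$, and \eqref{eq:late} gives $\hat\gamma_l\ge29\bar\phi_l\ge24\phi_l$. So the
final run is armed at a time $t_{k_1}\le2\max\{T_0,t_*\}$. Lemma~\ref{lem:calm} gives
$\gamma\le\frac54\hat\gamma_{k_1}$, so $\eta\ge\gamma/(10n\ell)$. For
$4\max\{T_0,t_*\}<s\le t$, we have $h^t-h^s=\eta(t-s)$ and $h^s\ge\eta s/2$. With
$\eta'=\gamma/(80n^2\ell)$, it follows that
\[
W^t+V^t\lesssim\Delta(4T_0)+\max_{s\le4t_*}Y^s+\sup_s\{Y^s-\eta'|t-s|\}+\sup_s\{Y^s-\eta's\}.
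\]
By \eqref{eq:T0} and Lemma~\ref{lem:walk}, the right side has mean
$O(\rho^{-1}\log(2+\rho^2/\gamma^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
Use a single run with $U=K$, tracked by the basic solution, so that $d$ may be replaced by $n$.
Let $\sigma=\delta/(4\sqrt n)$. For the first bound, leave the run unarmed and read $\eta g=0$
below. For the second, arm it at time $0$ with $\eta=\sigma/(2n\ell)$ and with $G$ the optimal
dual vertex. Since $K\subseteq U_G$, the last term in Lemma~\ref{lem:path} vanishes.

Put $\nu^t=\check\lambda^t-\eta g$. By \eqref{eq:gpg}, applied to $\check\lambda^t$ with gap
$\delta$, the cone $K$ contains the Euclidean ball of radius $\sigma$ about $\nu^t$. The
projection inequality $\langle q^t,\mu^t-u\rangle\ge0$ for $u\in K$ then gives
\[
\langle q^t,\mu^t-\nu^t\rangle\ge\sigma\|q^t\|.
\]
Since $K$ is a cone, $\Pi_K(q^{t-1})=0$. Projections are nonexpansive, so
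$\|\mu^t\|\le\|v^t\|\le2$ and $\|\mu^t-\nu^t\|\le4$.

Let $y^t=q^t-\zeta^t$ and $\xi^t=a^t-\lambda^t$. The $\xi^t$ are martingale differences with
$\|\xi^t\|\le2$, and
\[
y^{t-1}+\xi^t=y^t+\mu^t-\nu^t,\qquad\langle y^t,\mu^t-\nu^t\rangle\ge\sigma\|y^t\|-10\tau .
\]
Put $R_0=20(1+\tau)/\sigma$. If $\|y^t\|\ge R_0$, take the inner product of the identity with
$y^t/\|y^t\|$ to get $\|y^t\|\le\|y^{t-1}+\xi^t\|-\sigma/2$.

Now let $p^t=\max\{\|y^t\|,R_0\}$ and $\chi^t=\langle y^{t-1},\xi^t\rangle/p^{t-1}$. The
inequality $x\le(x^2+p^2)/(2p)$ gives $\|y^{t-1}+\xi^t\|\le p^{t-1}+\chi^t+2/R_0$. Therefore
\[
p^t-R_0\le(p^{t-1}-R_0+\chi^t-\sigma/4)^+ .
\]
Hence $\|q^t\|\le2\tau+R_0+z^t$, where $z^t$ is the walk of Lemma~\ref{lem:walk} with parameter
$\sigma/4$. Insert this into Lemma~\ref{lem:path}. The first estimate of Lemma~\ref{lem:walk}
proves the first bound. The second estimate, centered at $t$ for $W^t$ and at $0$ for $V^t$,
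proves the second bound, because $\sigma/\eta=2n\ell$.
\end{proof}

\subsection{Regret lower bounds}

Here there are no offline resources, and $\min_i\lambda_i\ge\lambda_0$, where we may assume
$\lambda_0\le1/2$. Constants and the meaning of ``large'' depend only on $M,r,\lambda_0$. The
lemmas hold for every online policy.

If the face is not regular, then keeping up with the benchmark at time $t$ can require matches
that are mistakes at time $2t$.

\begin{lemma}\label{lem:sqrt}
Let $b>0$ be a probability vector such that $\D(b)$ is not regular. If $t$ is large and
$|b-\lambda|\le t^{-1/2}$, then $\Reg(t)+\Reg(2t)\ge c\sqrt t$.
\end{lemma}

If a nonqueueable type has no fallback, then a policy must either hold valuable stock or
mishandle a burst of that type.

\begin{lemma}\label{lem:log}
Let $b>0$ be a probability vector such that some nonqueueable type has no fallback on $\D(b)$.
If $T$ is large and $|b-\lambda|\le T^{-1/2}$, then $\max_{t\le T}\Reg(t)\ge c\log T$.
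\end{lemma}

The last lemma uses the network of \cite[Theorem 3]{Gupta}, with a small gap.

\begin{lemma}\label{lem:example}
Let type $1$ be queueable and types $2,3$ be nonqueueable. Let $\{1,2\}$ earn $1$ and $\{1,3\}$
earn $1/2$. Let $\lambda=(\frac13+\epsilon,\frac13-\epsilon,\frac13)$ with $0<\epsilon\le1/12$.
This instance has the properties stated in Theorem~\ref{thm:LB}(b).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Part (b) is Lemma~\ref{lem:example}. For (a), it suffices to prove a lower bound for each of the
two terms and average them.

Lemma~\ref{lem:radius} gives $b\ge0$ with $\D(b)$ not regular and $|b-\lambda|\le C\rho$. If
$C\rho\ge\lambda_0/2$, the first term is bounded by a constant and there is nothing to prove.
Otherwise $b>0$. Rescaling $b$ to a probability vector preserves $\D(b)$ and gives
$|b-\lambda|\le C'\rho$. Apply Lemma~\ref{lem:sqrt} with
$t=\lfloor\min\{T/2,(C'\rho)^{-2}\}\rfloor$. Small values of $t$ are absorbed by the additive
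constant.

In the same way, unless the second term is bounded by a constant, there is a positive probability
vector $b$ with $\D(b)$ not safe and $|b-\lambda|\le C'\gamma$. One of Lemmas~\ref{lem:sqrt}
and~\ref{lem:log} applies within the horizon $\lfloor\min\{T,(C'\gamma)^{-2}\}\rfloor$, and either
gives the second term.
\end{proof}

\section{Concluding Remarks}

For online resources, two properties of the optimal dual face decide the order of the anytime
regret, and not knowing the rates does not change that order. Some questions remain open. When
$\gamma\ll\rho\ll1$, our general lower bound is the sum of a $1/\rho$ term and a logarithm, while
the upper bound is a product. Theorem~\ref{thm:LB}(b) shows that the product can be necessary,
but we have no two-sided formula that is uniform in this regime. Our definitions of $\rho$ and
$\gamma$ range over the faces of $\D$, and we do not claim that Algorithm~\ref{alg:main} runs in
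polynomial time. Finally, by Remark~\ref{rem:offline}, a classification with offline resources
needs a different criterion or a different benchmark.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:radius}}

Suppose that $b$ is interior to $U_F$ with $F$ regular. By Lemma~\ref{lem:track}, $\OPT$ agrees
near $b$ with $b'\mapsto\min_{\alpha\in F}\alpha^\top b'$. Comparing superdifferentials at $b$ shows
that $\D(b)$ is a face of $F$, and hence regular. So the interior of $U_F$ misses $\mathcal C$,
which proves $\rho(b)\le\dist(b,\mathcal C)$.

Conversely, let $b\notin\mathcal C$ and put $b^{(1)}=b$. While $b^{(k)}\notin\mathcal C$, set
$F_k=\D(b^{(k)})$ and
\[
b^{(k+1)}=b^{(k)}-\theta_kb_{F_k},
\]
where $\theta_k$ is the largest number that keeps this vector in $K_{F_k}$. We have $\theta_k>0$
because $b^{(k)}$ is relatively interior to $K_{F_k}$. We have $\theta_k<\infty$ because
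$K_{F_k}\subseteq\RR^n_+$ and $b_{F_k}\ne0$. The new vector is on the relative boundary of
$K_{F_k}$, so $\D(b^{(k+1)})\supsetneq F_k$. Since $\D$ itself is unbounded, the process stops
after $k^*\le n$ steps, with $b^{(k^*+1)}\in\mathcal C$.

Let $B=\max_F|b_F|$ and $\omega=2nBL$. Choose $k\le k^*$ to maximize $\theta_k\omega^{-k}$. Then
$\theta_l\le\omega^n\theta_k$ for all $l\le k^*$, so
\[
\dist(b,\mathcal C)\le B\sum_{l\le k^*}\theta_l\le nB\omega^n\theta_k .
\]
Also $\theta_l\le\theta_k/\omega$ for $l<k$, so $|b-b^{(k)}|\le\theta_k/(2L)$. Since
$b^{(k)}\in\theta_kb_{F_k}+K_{F_k}$, the box $\B(b,\theta_k/(2L))$ lies in $U_{F_k}$. Hence
$\rho(b)\ge\theta_k/(2L)>0$, and the lower bound follows.

Safe faces are regular and their subfaces are safe, so the same proof applies to $\gamma$.\qed

\subsection{Proof of Lemma~\ref{lem:path}}

We have $A^t=\tilde A^t+h^tg+q^t$, $W^t\ge d+|q^t|_1$ and $V^t\ge d$.

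\emph{Unready tickets.}
All tickets together need at most $\tilde A_i^t+h^tg_i=A_i^t-q_i^t$ units of a queueable type $i$.
So the number of unready tickets is at most $\sum_{i\text{ queueable}}(q_i^t)^-$.

\emph{Waiting tickets.}
Fix a nonqueueable type $j$. Since $g_j=1$, the plan satisfies $(Mx^t)_j=A_j^t-h^t-q_j^t$. The
number of ordinary tickets containing $j$ that have become ready by time $t$ is therefore
\[
R^t=A_j^t-h^t+\varepsilon^t,\qquad\text{with }|\varepsilon^t|\le d+|q^t|_1 .
\]
The number $P^t$ of these still waiting obeys $P^t=(P^{t-1}+R^t-R^{t-1}-a_j^t)^+$. Hence
\[
P^t=\max_{0\le s\le t}\{\varepsilon^t-\varepsilon^s-(h^t-h^s)\}\le2W^t .
\]
The number of type-$j$ arrivals not served by ordinary tickets is $O^t=A_j^t-R^t+P^t$. It
satisfies $|O^t-h^t|\le3W^t$.

\emph{Lost items.}
The number of spare tickets for $j$ that have become ready by time $s$ is some
$\bar R^s\ge2h^s-W^s$. The number $\Lambda^t$ of type-$j$ items that find no ticket obeys
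$\Lambda^t=\max\{\Lambda^{t-1},O^t-\bar R^t\}$. Since $h$ is nondecreasing,
\[
\Lambda^t\le\max_{0\le s\le t}\{4W^s-h^s\}\le4V^t .
\]
So the number $O^t-\Lambda^t$ of executed spare tickets for $j$ lies in
$[h^t-3W^t-4V^t,\ h^t+3W^t]$.

\emph{Net reward.}
The run uses at most $\tilde A_i^t+(h^t+3W^t)g_i$ units of an offline type $i$. Its overdraft is
thus at most $|q^t|_1+3W^t|g|_1$. With $\bar r=\sum_jr_{m_j}$, the preceding estimates give
\[
\text{net reward}\ge\OPT(\tilde A^t)+h^t\bar r-O(W^t+V^t).
\]
For an optimal dual vertex $\alpha$ of $\tilde A^t$,
\[
\OPT(A^t)\le\alpha^\top A^t\le\OPT(\tilde A^t)+h^t\alpha^\top g+|q^t|_1 .
\]
We always have $\alpha^\top g\le2n\ell$. If $\tilde A^t\in U_G$, Lemma~\ref{lem:track} lets us take
$\alpha\in G$. Then $\alpha^\top g=\bar r$ by the definition of a fallback.\qed

\subsection{Proof of Lemma~\ref{lem:walk}}

Cut time into blocks of length $\beta=\lceil\sigma^{-2}\rceil$, so that $1\le\sigma^2\beta\le2$.
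Suppose that $z^t\ge y$ for some $t$ in a given block, and that the maximizing $s$ lies $l\ge0$
blocks earlier. Then the martingale oscillates by at least $x=y+\sigma\beta(l-1)^+$ within a fixed
interval of length $(l+1)\beta$. By the maximal Azuma inequality, this has probability at most
$2\exp(-x^2/(32(l+1)\beta))$.

If $y\ge8/\sigma$, then $x\ge y/2+\sigma\beta(l+1)$, and the probability is at most
$2\exp(-(\sigma y+l+1)/32)$. Summing over $l$ gives
\[
\PP\Big(\max_{t\in\text{block}}z^t\ge y\Big)\le64e^{-\sigma y/32}.
\]
This is trivially true for smaller $y$ as well.

The interval $[0,t]$ meets at most $1+\sigma^2t$ blocks. For the second estimate, the $i$th block
on either side of the block containing $t$ has $|t-s|\ge(i-1)\beta$. A union bound therefore
multiplies the displayed tail by at most
$1+2\sum_{i\ge0}e^{-\sigma\eta i\beta/32}\le3+64\sigma/\eta$. Integrating the tails, truncated at
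$1$, proves both estimates.\qed

\subsection{Proof of Lemma~\ref{lem:calm}}

At a calm checkpoint $i$, we have $|\hat\rho_i-\hat\rho_{i-1}|\le\phi_i$, and so
$|\hat\rho_i^{1/2}-\hat\rho_{i-1}^{1/2}|\le t_i^{-1/4}$. Calmness of $k+1$ then gives
$\hat\rho_k^{1/2}\ge99\,t_{k+1}^{-1/4}\ge80\,t_k^{-1/4}$, that is, $\phi_k\le\hat\rho_k/80$. Since
$\sum_{i>k}t_i^{-1/4}\le5.3\,t_k^{-1/4}$, we get $\hat\rho_i^{1/2}\le1.07\,\hat\rho_k^{1/2}$ for
$k<i\le l$. Therefore
\[
|\hat\lambda_l-\hat\lambda_k|\le\sum_{i=k+1}^l\phi_i\le1.07\cdot5.3\,\phi_k\le6\phi_k
\le\hat\rho_k/12 .
\]
This proves the lemma.\qed

\subsection{Tools for the lower bounds}

Let $\R^t=\OPT(A^t)-r^\top X^t\ge0$ be the pathwise regret. Lost nonqueueable items are counted
in $X^t$. Thus $N^t=A^t-MX^t\ge0$ is supported on the queueable types. For every $\alpha\in\RR^n$,
\begin{equation}\label{eq:identity}
\alpha^\top A^t-r^\top X^t=\alpha^\top N^t+\sum_m(\alpha^\top M_m-r_m)X_m^t .
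\end{equation}
For the face $F$ under discussion, put $H^t=\sum_{m\notin S_F}X^t_m$, which is nondecreasing in $t$.
Constants that depend on $F$ are uniform, because there are finitely many faces. We use two
probabilistic facts.

\medskip\noindent\textbf{(P1)} For all $C,\varepsilon>0$ there is $p>0$ such that, for all
sufficiently large $t$, we have $\PP(|A^t-y|\le\varepsilon\sqrt t)\ge p$ whenever
$\mathbf 1^\top y=t$ and $|y-t\lambda|\le C\sqrt t$. This is uniform over
$\min_i\lambda_i\ge\lambda_0$.

Otherwise, take a sequence of counterexamples along which $\lambda$ and $(y-t\lambda)/\sqrt t$
converge. By the central limit theorem for triangular arrays, $(A^t-t\lambda)/\sqrt t$ converges
to a Gaussian with full support on $\{z:\mathbf 1^\top z=0\}$. This is a contradiction.

\medskip\noindent\textbf{(P2)} Let $\mathcal E_1,\dots,\mathcal E_J$ be independent events with
common probability $\pi\ge1/J$. Suppose that each $\mathcal G_l$ is independent of $\mathcal E_l$
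and has probability at least $p$. Then $\PP(\bigcup_l\mathcal E_l\cap\mathcal G_l)\ge p^2/2$.

Indeed, the number of indices at which both events occur has mean at least $J\pi p$. Its second
moment is at most $J\pi+(J\pi)^2\le2(J\pi)^2$. Now apply Cauchy--Schwarz.

\subsection{Proof of Lemma~\ref{lem:sqrt}}

The face $F=\D(b)$ is bounded because $b>0$. Since it is not regular, some
$\tilde\alpha\in\aff F\setminus F$ is nonnegative on the queueable types. As
$F=\D\cap\aff F$, some configuration $m^*$ has $\kappa:=r_{m^*}-\tilde\alpha^\top M_{m^*}>0$. Also
fix $\alpha^\circ$ in the relative interior of $F$, so that $(\alpha^\circ)^\top M_m>r_m$ for
$m\notin S_F$. Both vectors give $b$ the value $\OPT(b)$. Put
\[
y=(t-\sqrt t\,|M_{m^*}|_1)\,b+\sqrt t\,M_{m^*}.
\]
Superadditivity of $\OPT$ gives $\OPT(y)\ge\tilde\alpha^\top y+\kappa\sqrt t$.

Fix a small $\varepsilon>0$. Apply (P1) to the independent vectors $A^t$ and $A^{2t}-A^t$, with
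targets $y$ and $2tb-y$. With probability bounded away from zero,
\[
|A^t-y|\le\varepsilon\sqrt t\quad\text{and}\quad|A^{2t}-2tb|\le2\varepsilon\sqrt t .
\]
On this event, use \eqref{eq:identity} with $\tilde\alpha$ at time $t$, and with $\alpha^\circ$ at
time $2t$. This gives
\[
\R^t\ge(\kappa-C_1\varepsilon)\sqrt t-C_1H^t,\qquad\R^{2t}\ge c_1H^t-C_1\varepsilon\sqrt t,
\]
where $c_1,C_1>0$ do not depend on $\varepsilon$. For $\varepsilon$ small enough,
$\R^t+(C_1/c_1)\R^{2t}\ge\kappa\sqrt t/2$ on the event. Both regrets are nonnegative everywhere,
so taking expectations proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:log}}

Let $F=\D(b)$, and let $j$ have no fallback on $F$. Since $b\in K_F$ and $b_j>0$, some
configuration in $S_F$ contains $j$. Let $m_0$ be one with the least reward. It is not a fallback,
so some vertex $\alpha'$ of $F$ has $\kappa:=(\alpha')^\top M_{m_0}^{\rm q}>0$. Every $m\in S_F$
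containing $j$ then satisfies
\begin{equation}\label{eq:price}
(\alpha')^\top M_m^{\rm q}=r_m-\alpha'_j\ge r_{m_0}-\alpha'_j=\kappa .
\end{equation}

For each vertex $\alpha$ of $F$, the cone $K_{\{\alpha\}}$ is full-dimensional and contains $b$.
Fix a probability vector $b_\alpha$ and $\varepsilon\in(0,1]$ with
$\B(b_\alpha,\varepsilon)\subseteq K_{\{\alpha\}}$. This cone then contains the box of radius
$\varepsilon\sqrt t$ about $(t-\sqrt t)b+\sqrt t\,b_\alpha$. For $t\le T$, the center of this box is
within $2\sqrt t$ of $t\lambda$. Let $\mathcal F^s$ be the history up to time $s$, including the
policy's randomness. By (P1), there is $p>0$ such that for every vertex $\alpha$ of $F$ and every
$s\in[T/4,T/2]$,
\begin{align}
&\PP\big(A^s\in K_{\{\alpha\}},\ |A^s-s\lambda|\le3\sqrt T\big)\ge p,\label{eq:now}\\
&\PP\big(A^T\in K_{\{\alpha\}}\mid\mathcal F^s\big)\ge p\quad\text{on }
\{|A^s-s\lambda|\le4\sqrt T\}.\label{eq:later}
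\end{align}
When $A^t\in K_{\{\alpha\}}$, the left side of \eqref{eq:identity} equals $\R^t$. Each
$m\notin S_F$ is slack at some vertex of $F$. Hence \eqref{eq:later} gives
\begin{equation}\label{eq:charge}
\E[\R^T\mid\mathcal F^s]\ge c\,H^s\quad\text{on }\{|A^s-s\lambda|\le4\sqrt T\}.
\end{equation}

Let $k=\lfloor\log T/(2\log(1/\lambda_0))\rfloor$. We may assume that $\Reg(s)\le p\kappa k/4$ for
all $s\le T$, since otherwise we are done. Choose $J\ge\sqrt T$ disjoint windows $(s_l,s_l+k]$ in
$[T/4,T/2]$. Let $\mathcal E_l$ be the event that all arrivals in window $l$ have type $j$. Its
probability is $\lambda_j^k\ge T^{-1/2}$. Let
\[
\mathcal G_l=\{A^{s_l}\in K_{\{\alpha'\}},\ |A^{s_l}-s_l\lambda|\le3\sqrt T,\ \R^{s_l}\le\kappa k/2\}.
\]
By \eqref{eq:now} and Markov's inequality, $\PP(\mathcal G_l)\ge p/2$. By (P2), some
$\mathcal E_l\cap\mathcal G_l$ occurs with probability at least $p^2/8$.

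On $\mathcal E_l\cap\mathcal G_l$, identity \eqref{eq:identity} gives
$(\alpha')^\top N^{s_l}\le\kappa k/2$, and no queueable item arrives in the window. By
\eqref{eq:price}, configurations in $S_F$ can serve at most $k/2$ of its arrivals. At
$s=s_l+k$, we therefore have $H^s\ge k/2$ and $|A^s-s\lambda|\le4\sqrt T$. Applying
\eqref{eq:charge} at the end of the first such window gives $\Reg(T)\ge c\,p^2k/16$.\qed

\subsection{Proof of Lemma~\ref{lem:example}}

The vertex $\alpha=(\frac12,\frac12,0)$ has the basis cone
$K=\{b\ge0:b_2\le b_1\le b_2+b_3\}$, which contains $\B(\lambda,2\epsilon/3)$. The face at
$(\frac13,\frac13,\frac13)$ is $\{(s,1-s,0):\frac12\le s\le1\}$, which is not regular. So the GPG
gap has order $\epsilon$, and Lemma~\ref{lem:radius} gives $2\epsilon/3\le\rho\le\epsilon$.

Let $\Lambda^t$ count the lost items of type $2$. When $A^t\in K$, identity \eqref{eq:identity}
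gives $\R^t=(N_1^t+\Lambda^t)/2$. Assume that $\epsilon^2T$ is large. By Chebyshev's inequality,
$\PP(A^t\notin K)\le1/16$ for $t\ge T/2$.

Put $k=\lfloor\log(\epsilon^2T)/(48\epsilon^2)\rfloor$, so that $\epsilon^2k\ge2$. Take
$J=\lfloor T/(2k)\rfloor$ disjoint windows $(s_l,s_l+k]$ in $[T/2,T]$. Let $\mathcal E_l$ be the
event that, in window $l$, arrivals of type $2$ outnumber those of type $1$ by an amount in
$[\epsilon k,3\epsilon k]$. If the rates of types $1$ and $2$ are swapped, Chebyshev's inequality
gives this event probability at least $1/2$. On the event, the likelihood ratio of the true law
to the swapped law is at least $(\lambda_2/\lambda_1)^{3\epsilon k}\ge e^{-24\epsilon^2k}$. Thus
\[
\PP(\mathcal E_l)\ge\tfrac12(\epsilon^2T)^{-1/2}\ge1/J .
\]

We may assume that $\Reg(s)\le\epsilon k/16$ for all $s\le T$. Markov's inequality then shows that
$\mathcal G_l=\{N_1^{s_l}\le\epsilon k/2\}$ has probability at least $1/2$. On
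$\mathcal E_l\cap\mathcal G_l$, at least $\epsilon k/2$ items of type $2$ are lost. By (P2),
$\Lambda^T\ge\epsilon k/2$ with probability at least $1/8$. With probability at least $1/16$, we
also have $A^T\in K$. Hence $\Reg(T)\ge\epsilon k/64$, which has order
$\epsilon^{-1}\log(\epsilon^2T)$.\qed

\end{document}
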